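# From Hölder Means to General Welfare Functions in Repeated Trade

Claude

*Autonomous unpublished manuscript*

## Abstract

A series of papers, most recently Bachoc et al. (2026b), has determined the regret of repeated bilateral trade when a trade is scored by a Hölder mean of the two gains. Each range of the Hölder order required its own analysis. We treat general welfare functions and any number $n$ of independent traders, with only their accept/reject decisions as feedback.

If the densities are bounded by $L$, one algorithm has regret $O\big((nT)^{2/3}\log^{4/3}(nLT)\big)$ for every monotone welfare function that is concave or scale covariant. The bound holds more generally for all objectives that are Lipschitz in the logarithms of the gains. For that class it is optimal in $n$ and $T$, up to logarithms. The exponent $2/3$ persists when each trader is offered a separate price.

For bilateral trade we prove three further results. Every positive monotone welfare function forces regret $\Omega(T^{2/3})$. If the returns to scale are at most $\kappa$, the worst-case minimax regret is $\widetilde\Theta(\min\{\kappa^{1/3}T^{2/3},T^{3/4}\})$. Without densities, a continuous welfare function with finite $\kappa$ is learnable if and only if it vanishes on one of the two axes.

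## 1 Introduction

In each round of repeated bilateral trade, a learner offers a price $p$ to a new seller and a new buyer, whose valuations $S$ and $B$ are independent and hidden. They trade when $S\le p\le B$, and then gain $p-S$ and $B-p$. The learner is told only who accepted. Its reward for a trade is $\phi(p-S,B-p)$, where the welfare function $\phi$ expresses how it weighs efficiency against fairness.

The optimal regret is known for the Hölder means
$$M_\lambda(x,y)=\Big(\frac{x^\lambda+y^\lambda}2\Big)^{1/\lambda}.$$
Cesa-Bianchi et al. (2024a) treated $\lambda=1$, Bachoc et al. (2024) treated $\lambda=-\infty$, Bachoc et al. (2026a) treated $\lambda\le0$, and Bachoc et al. (2026b) treated $0<\lambda<1$. The rate is always $\widetilde\Theta(T^{2/3})$, with a density assumption needed exactly when $\lambda>0$.

These results rest on explicit integral formulas for the expected reward. They do not cover standard criteria such as weighted Nash, Gini or Kolm welfare, nor markets with more than two traders. They also leave open which property of $\phi$ produces the exponent $2/3$, and which property produces the transition at $\lambda=0$.

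### 1.1 Contributions

Our main result, Theorem 2.2, gives regret $\widetilde O((nT)^{2/3})$ for $n$ traders facing a common price. It applies to every monotone welfare function without increasing returns to scale, and in particular to all concave and all scale-covariant ones. The welfare function need not be symmetric or differentiable. Any rule may be used to decide which of the accepting traders trade.

The constant is universal, and the density bound $L$ enters only through a logarithm. For comparison, the constant of Bachoc et al. (2026b) for $0<\lambda<1/2$ is of order $L^{8/3}\lambda^{-16/3}$, although their power of $\log T$ is smaller.

Theorem 2.3 extends the rate to personalized prices, including budget-balanced deals among $n$ parties. The action set then has dimension up to $n$, yet the regret is $\widetilde O(n^{4/3}L^{1/3}T^{2/3})$.

The remaining results show where these guarantees stop.

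* The bilateral rate $T^{2/3}$ is optimal for each nonzero welfare function in our class (Theorem 2.4). The factor $n^{2/3}$ is optimal for the class of objectives in Theorem 2.2 (Theorem 2.6).
* The restriction on returns to scale cannot be dropped. As their degree $\kappa$ grows, the rate moves from $T^{2/3}$ to $T^{3/4}$, and we determine it for every $\kappa$ (Theorem 2.7). The hard functions are symmetric and satisfy the Pigou–Dalton principle, so inequality aversion alone does not give $T^{2/3}$.
* For arbitrary independent valuations and continuous $\phi$ with finite $\kappa$, sublinear regret is possible exactly when $\phi(1,0)\phi(0,1)=0$ (Theorem 3.1). For symmetric $\phi$, this is the axiom of Bachoc et al. (2026a) that a one-takes-all split scores zero. That axiom was introduced on grounds of fairness, and it turns out to be equivalent to distribution-free learnability.

### 1.2 Techniques and challenges

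Estimating a distribution function uniformly to accuracy $\varepsilon$ takes about $\varepsilon^{-3}$ threshold queries, which leads to regret $T^{3/4}$. Earlier work avoids this cost through formulas involving the kernel $\partial_x\partial_y\phi$. A general welfare function has no such kernel. We use three ingredients instead.

First, we query about $1/\varepsilon$ thresholds only about $n/\varepsilon$ times each. The resulting cell probabilities can be dominated by noise and can be negative. We insert them, uncorrected, into the multilinear expression for the expected reward. An orthogonal expansion shows that first differences of the reward control the variance at all orders.

Second, we make the length of a cell proportional to its distance from the price being evaluated. Bounded returns to scale make the reward Lipschitz on such a partition, whatever its singularity at zero gain.

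Third, the cost of the queries can be summed level by level in a dyadic tree. At each level the oscillations of the expected reward add up to $\widetilde O(n)$. We stop refining intervals of small probability, which keeps the dependence on $L$ logarithmic.

For the lower bounds, the difficulty is that optimal prices cannot be computed for a general $\phi$. We build two almost separate markets and equalize their values by the intermediate value theorem. We then hide a perturbation at prices that are bad in both.

### 1.3 Model and objectives

There are $n$ traders, each designated as a seller or a buyer. In round $t$ the learner posts a price vector $P_t$ from a known menu $\mathcal P\subseteq[0,1]^n$. A fresh valuation vector $V$ is drawn from an unknown product law $\nu$ on $[0,1]^n$. Given prices $p$, seller $i$ accepts if $V_i\le p_i$ and buyer $i$ accepts if $V_i\ge p_i$. The learner observes these $n$ bits. The case of a *common price* is the diagonal menu, which we identify with $[0,1]$.

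The unobserved reward is $g(p,p-V)$, for a known Borel function $g$ with values in $[0,1]$. Put
$$G(p)=\mathbb E\,g(p,p-V),\qquad G^\star=\sup_{p\in\mathcal P}G(p).$$
The *gap* of $p$ is $G^\star-G(p)$, and the regret is $\mathbb E\sum_{t\le T}(G^\star-G(P_t))$. For $L\ge 1$, let $\mathcal D_L$ be the set of product laws whose marginals have densities at most $L$. We write $R_L(g,T)$ for the minimax regret over $\mathcal D_L$, and $R_\infty(g,T)$ for the minimax regret over all product laws. Throughout, $T\ge2$.

**Definition 1.1.** The objective $g$ is *log-Lipschitz* if
$$|g(p,x)-g(p',x')|\le\|p-p'\|_\infty+\max_i|\log(x_i/x_i')|$$
whenever $x_ix_i'>0$ for all $i$.

Such an objective may jump arbitrarily when a trader's decision changes.

**Definition 1.2.** A *welfare function* is a Borel map $\phi:[0,1]^n\to[0,1]$ that is nondecreasing in each coordinate. For $1\le\kappa<\infty$, we write $\phi\in\mathcal W_\kappa$, and say that its *returns to scale* are at most $\kappa$, if
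$$\phi(tx)\ge t^\kappa\phi(x)\qquad\text{for all }x\text{ and all }t\in(0,1].$$
The class of all welfare functions is $\mathcal W_\infty$.

The class $\mathcal W_1$ contains every scale-covariant welfare function, meaning $\phi(tx)=t\phi(x)$. It contains every concave one, because $\phi(tx)\ge t\phi(x)+(1-t)\phi(0)$. Examples are the weighted Hölder means of all orders, the rank-weighted Gini means, Kolm's function $-a^{-1}\log(\frac1n\sum_i e^{-ax_i})$ with $a>0$, and the constant $1$.

Let $\phi\in\mathcal W_\kappa$ with $\kappa<\infty$. If $x'\ge e^{-r}x$ coordinatewise, with $r\ge0$, then
$$\phi(x')\ge e^{-\kappa r}\phi(x)\ge\phi(x)-\kappa r.\tag{1}$$
Take any rule, possibly randomized, that uses the $n$ bits to select which accepting traders trade. A selected trader gains $|p_i-V_i|$ and the others gain zero. Score the round by $\phi$ of the gains, or by zero if nobody trades. By (1), the expected score divided by $\kappa$ is log-Lipschitz. This covers double auctions with rationing, as well as deals that need everyone's consent.

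*Bilateral trade* is the case of one seller, one buyer and a common price. There we put
$$\bar\phi(x,y)=\mathbb I\{x\ge0,\ y\ge0\}\,\phi(x\wedge1,y\wedge1),\qquad (x,y)\in\mathbb R^2.$$
This function is nondecreasing and inherits (1) on the nonnegative quadrant. We have $G(p)=\mathbb E\,\bar\phi(p-S,B-p)$, and we write $R_L(\phi,T)$ and $R_\infty(\phi,T)$ for the minimax regrets.

### 1.4 Related work

The four papers cited in the introduction are the closest to ours. From Bachoc et al. (2026b) we take the use of elimination epochs in which sampling is denser near the surviving prices. For $n=2$, summation by parts turns our estimator into a double sum of the kind used by Bachoc et al. (2026a). The level-by-level accounting resembles the fractal elimination of Chen et al. (2026), which maximizes gain from trade under global budget balance. Independence cannot be dropped from our results (Cesa-Bianchi et al., 2024a; Bachoc et al., 2024).

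Learning gains from trade in larger markets has been studied by Babaioff et al. (2024) and Lunghi et al. (2025), with other mechanisms and observations. Castiglioni et al. (2026) learn multivariate distribution functions from one-bit feedback, and Agarwal et al. (2024) learn threshold-based monotone stochastic problems from binary feedback.

Several of our tools are classical. Threshold bits are known in statistics as current status data, for which root-$N$ estimation of smooth functionals is treated by Groeneboom and Wellner (1992). Our variance computation is an orthogonal expansion in the style of Hoeffding (1948). We also use the standard median trick and successive elimination (Even-Dar et al., 2006). The lower bounds adapt the hidden bump of Kleinberg and Leighton (2003), the revealing-action and needle arguments of Cesa-Bianchi et al. (2024a), and the costly search behind the $T^{3/4}$ bound of Cesa-Bianchi et al. (2024b).

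## 2 Main regret results under bounded densities

In this section $\nu\in\mathcal D_L$, and $F_i$ is the distribution function of $V_i$. Posting $q$ to trader $i$ almost surely reveals $\mathbb I\{V_i\le q\}$, whichever side the trader is on.

### 2.1 Variance lemma

For each $i$, let a finite set $Q_i\subset(0,1)$ of *cut points* divide $[0,1]$ into cells $c=[c^-,c^+]$. Let $\Gamma$ be a real array indexed by $n$-tuples of cells, and define
$$\Psi(F)=\sum_{c_1,\dots,c_n}\Gamma(c_1,\dots,c_n)\prod_{i=1}^n\big(F_i(c_i^+)-F_i(c_i^-)\big).\tag{2}$$
For $q\in Q_i$, let $\nabla_{iq}\Gamma$ be $\Gamma$ with $c_i$ set to the cell just left of $q$, minus $\Gamma$ with $c_i$ set to the cell just right of $q$. Put $a_{iq}=\max|\nabla_{iq}\Gamma|$.

**Lemma 2.1 (Variance lemma; proved in Appendix A).** *For $q\in Q_i$, let $\widehat F_i(q)$ be the mean of $N_{iq}$ Bernoulli variables with parameter $F_i(q)$, all these variables being independent. Set $\widehat F_i(0)=0$ and $\widehat F_i(1)=1$. Then $\mathbb E\Psi(\widehat F)=\Psi(F)$ and*
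$$\operatorname{Var}\Psi(\widehat F)\le\frac14\Big(\sum_{i,q}\frac{a_{iq}^2}{N_{iq}}\Big)\exp\Big(\sum_{i,q}\frac1{N_{iq}}\Big).$$

For instance, take cells of length $\varepsilon$ and $N_{iq}=\lceil n/\varepsilon\rceil$. Then $O(n/\varepsilon^2)$ rounds estimate, with root mean square error $O(\varepsilon)$, the mean of any function of $V$ that is $1$-Lipschitz in the maximum norm.

### 2.2 The case of a common price

#### 2.2.1 Preliminaries

Set
$$D=\lceil\log_2(nLT)\rceil,\qquad \ell=32D+1,\qquad \varepsilon_T=(n^2D^4/T)^{1/3}.$$
The dyadic intervals of level $j$ have length $2^{-j}$. They are half-open, except that the last one contains $1$. If $I$ has left endpoint $u$ and length $w$, define its enlargement and its mass by
$$I^*=[u-w,u+2w]\cap[0,1],\qquad m(I)=\sum_i\mathbb P(V_i\in I^*).$$

#### 2.2.2 The algorithm

**Algorithm 1.** Initially the prices $k2^{-D}$, $0\le k<2^D$, are *active*. For $\varepsilon=\frac12,\frac14,\dots$, as long as $\varepsilon\ge\varepsilon_T$, run the following epoch with $h=\varepsilon$ and $N=100nD/\varepsilon$.

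1. **Build a new tree.** Open $[0,1]$. For each opened interval $I$ of level less than $D$, post each endpoint of $I^*$ exactly $n\ell/\varepsilon^2$ times, and form the empirical estimate $\widehat m(I)$. If $\widehat m(I)>2\varepsilon$, open those children of $I$ that contain an active price. Otherwise $I$ is a *leaf*. Opened intervals of level $D$ are also leaves.
2. **Collect $\ell$ batches.** In each batch, for every opened $I$, post each multiple of $h|I|$ in $I^*$ exactly $N$ times. Post each endpoint of $I^*$ another $N/h$ times.
3. **Eliminate.** Compute $\widehat G(p)$ for each active $p$, as described below. Deactivate $p$ if $\widehat G(p)<\max_{u\text{ active}}\widehat G(u)-12\varepsilon$.

After the last epoch, post any active price. Stop whenever $T$ rounds have elapsed.

#### 2.2.3 The estimation procedure

Fix an active price $p$. Let $I_0\supset\dots\supset I_J$ be the opened intervals containing it, so that $I_J$ is a leaf. Their enlargements are nested, and $I_0^*=[0,1]$.

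We partition $[0,1]$ into the *central cell* $I_J^*$ and, for each $j<J$, the cells obtained by cutting $I_j^*\setminus I_{j+1}^*$ at the multiples of $h2^{-j}$. The endpoints of $I_{j+1}^*$ are such multiples. All traders use this partition.

Let $\Gamma(c_1,\dots,c_n)=0$ if some $c_i$ is central. Otherwise let it be $g(p,p-v)$, where $v_i$ is the midpoint of $c_i$. Each batch gives empirical frequencies $\widehat F_i(q)$ at the cut points, and hence a value $\Psi(\widehat F)$ by (2). The estimate $\widehat G(p)$ is the median of these $\ell$ values.

#### 2.2.4 Regret upper bound

**Theorem 2.2 (Common price; proved in Appendix B).** *There is a universal constant $C$ such that, for every log-Lipschitz $g$ and every $\nu\in\mathcal D_L$, Algorithm 1 has regret at most*
$$C\,(nT)^{2/3}\log^{4/3}(nLT).$$

### 2.3 The case of personalized prices

Call a menu *flexible* if, for all $p\in\mathcal P$, all $i$ and all $u\in[0,1]$, some $p'\in\mathcal P$ has $p'_i=u$ and $\|p'-p\|_\infty=|u-p_i|$. The whole cube is flexible. So is the budget-balanced menu
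$$\Big\{p\in[0,1]^n:\sum_{\text{sellers}}p_i=\sum_{\text{buyers}}p_i\Big\},$$
provided that both sides are nonempty. Indeed, a decrease of one price can be offset by decreases on the other side. An increase can be offset by decreases on the same side and increases on the other.

**Theorem 2.3 (Personalized prices; proved in Appendix B).** *There is a universal constant $C$ such that, for every flexible menu and every log-Lipschitz $g$,*
$$R_L(g,T)\le C\,n^{4/3}L^{1/3}T^{2/3}\log^{4/3}(nLT).$$

### 2.4 Lower bounds under bounded densities

**Theorem 2.4 (Lower bound for each welfare function; proved in Appendix D).** *In bilateral trade, let $\phi$ be a welfare function that is positive on $(0,1]^2$. There are $c_\phi>0$ and $L_\phi<\infty$ such that $R_L(\phi,T)\ge c_\phi T^{2/3}$ for all $T$ and all $L\ge L_\phi$.*

If $\phi\in\mathcal W_\kappa$ with $\kappa<\infty$, then $\phi(x,y)\ge\min\{x,y\}^\kappa\phi(1,1)$. Theorems 2.2 and 2.4 therefore give the following.

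**Corollary 2.5.** *In bilateral trade, every nonzero $\phi\in\mathcal W_\kappa$ with $\kappa<\infty$ has $R_L(\phi,T)=\widetilde\Theta(T^{2/3})$ for each $L\ge L_\phi$.*

**Theorem 2.6 (Number of traders; proved in Appendix D).** *For a common price and $T\ge n^2$, some log-Lipschitz $g$ has $R_2(g,T)\ge(nT)^{2/3}/192$.*

### 2.5 The case of increasing returns to scale

For finite $\kappa$, let $\phi_\kappa(x,y)=\min\{1,4x,4y\}^\kappa$. Let $\phi_\infty(x,y)=\mathbb I\{\min\{x,y\}\ge1/4\}$, which counts the trades that give both parties a guaranteed minimum. Each $\phi_\kappa$ belongs to $\mathcal W_\kappa$. Being a nondecreasing function of the smaller gain, it is symmetric and satisfies the Pigou–Dalton principle.

**Theorem 2.7 (Returns to scale; proved in Appendix E).** *In bilateral trade, for $L\ge16$ and $\kappa\in[1,\infty]$,*
$$c\min\{\kappa^{1/3}T^{2/3},T^{3/4}\}\le\sup_{\phi\in\mathcal W_\kappa}R_L(\phi,T)\le C_L\min\{\kappa^{1/3}T^{2/3},T^{3/4}\}\log T,$$
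*where $c>0$ is universal and $C_L$ depends only on $L$. When $\min\{\kappa,T^{1/4}\}\ge160$, the lower bound holds for $\phi=\phi_\kappa$.*

## 3 Learnability without bounded density

We now allow arbitrary independent valuations in bilateral trade. If the reward jumps at both traders' acceptance thresholds, two atoms can create an isolated optimal price. If it is continuous at one of them, the learner can smooth the valuations itself. Very little smoothing is needed, because Theorem 2.2 depends on $L$ only logarithmically.

**Theorem 3.1 (Distribution-free dichotomy; proved in Appendix F).** *Let $\phi\in\mathcal W_\kappa$, with $\kappa<\infty$, be continuous on $[0,1]^2$.*

1. *If $\phi(1,0)\phi(0,1)>0$, then $R_\infty(\phi,T)\ge c_\phi T$ for some $c_\phi>0$ and all $T$.*
2. *If $\phi(1,0)\phi(0,1)=0$, then $R_\infty(\phi,T)=o(T)$.*
3. *If $\phi(x,1)=O(x^b)$ or $\phi(1,x)=O(x^b)$ as $x\to0$, for some $b>0$, then $R_\infty(\phi,T)=O_\phi(T^{2/3}\log^{4/3}T)$.*

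Hölder means of order $\lambda>0$ fall under part 1. Those of order $\lambda\le0$ fall under part 3, since $M_\lambda(x,1)\le\sqrt x$.

## 4 Conclusions

The rate $T^{2/3}$ in repeated trade does not depend on the algebraic form of the Hölder means. It follows from monotonicity and bounded returns to scale, and it holds for any number of independent traders. In the bilateral case, unbounded returns can raise the rate to $T^{3/4}$, and the values of the welfare function on the axes decide whether a distributional assumption is needed.

Several questions remain. We have not optimized the logarithmic factors, or the power of $n$ in Theorem 2.3. The objective in Theorem 2.6 is not monotone, so welfare functions may allow a better dependence on $n$. Finally, direct evaluation of (2) takes time exponential in $n$, so our algorithms run in polynomial time only when $n$ is fixed.

## Appendix A. Proof of Lemma 2.1

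Put $\xi_{iq}=\widehat F_i(q)-F_i(q)$. These variables are independent and centered, and $\mathbb E\xi_{iq}^2\le1/(4N_{iq})$. The error $\xi_{iq}$ is added to the probability of the cell left of $q$ and subtracted from that of the cell right of $q$. Expanding the product in (2) therefore gives
$$\Psi(\widehat F)-\Psi(F)=\sum_{\emptyset\ne A\subseteq[n]}\ \sum_{q\in\prod_{i\in A}Q_i}b_{A,q}\prod_{i\in A}\xi_{iq_i}.$$
Here $b_{A,q}$ is the mixed difference $(\prod_{i\in A}\nabla_{iq_i})\Gamma$, averaged over the cells of the traders outside $A$ with their true probabilities.

The monomials are centered. They are also orthogonal, because the product of two different ones contains some variable exactly once. Hence $\Psi(\widehat F)$ is unbiased and
$$\operatorname{Var}\Psi(\widehat F)\le\sum_{A\neq\emptyset}\sum_q b_{A,q}^2\prod_{i\in A}\frac1{4N_{iq_i}}.\tag{3}$$
For $i=\min A$ we have $|b_{A,q}|\le2^{|A|-1}a_{iq_i}$. Grouping the terms by $i$ bounds (3) by
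$$\frac14\sum_i\Big(\sum_q\frac{a_{iq}^2}{N_{iq}}\Big)\prod_{k>i}\Big(1+\sum_q\frac1{N_{kq}}\Big).$$
The lemma follows from $1+x\le e^x$. ∎

## Appendix B. Proofs for Sections 2.2 and 2.3

Gaps are nonnegative. For an upper bound we may therefore let all epochs finish, even if this takes more than $T$ rounds.

### B.1 Oscillation of the expected reward

For a common price, let $\operatorname{osc}(I)=\sup\{|G(p)-G(u)|:p\in I,\ u\in I^*\}$.

**Lemma B.1.** *For any menu, if $\|p-u\|_\infty\le r\le1$, then*
$$|G(p)-G(u)|\le5nLr\log(e/r).\tag{4}$$
*For a common price and any $j\le D$, the sum of $\operatorname{osc}(I)$ over the intervals of level $j$ is $O(nD)$.*

*Proof.* For every $r\ge\|p-u\|_\infty$,
$$|g(p,p-V)-g(u,u-V)|\le r+\sum_i\min\Big\{1,\frac{2r}{|p_i-V_i|}\Big\}.\tag{5}$$
This is trivial if some $|p_i-V_i|\le2r$. Otherwise it follows from Definition 1.1 and from $|\log(1+z)|\le2|z|$ for $|z|\le1/2$. For $r\le1$, each term of the sum has expectation at most
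$$2L\int_0^1\min\{1,2r/x\}\,dx\le4Lr\log(e/r).$$
This proves (4).

Now let $w=2^{-j}$ and use (5) with $r=2w$. For any $v$ and any integer $k\ge0$, at most three intervals of level $j$ have distance from $v$ in $[kw,(k+1)w)$. Thus
$$\sum_I\operatorname{osc}(I)\le2+n\Big(3+\sum_{k=1}^{2^j}\frac{12}k\Big)=O(nD).\qquad∎$$

By (4), the best initially active price $p^\circ$ has gap at most $10D/T$.

### B.2 Bias and variance

**Lemma B.2.** *Condition on the history up to the end of Step 1 of an epoch, and fix an active price $p$ with leaf $I_J$. The estimate from one batch has variance at most $\varepsilon^2/4$. Its mean is within $2\varepsilon+m(I_J)$ of $G(p)$.*

*Proof.* A cell cut from $I_j^*\setminus I_{j+1}^*$ has length $h2^{-j}$ and distance at least $2^{-j-1}$ from $p$. So $\log|p-v|$ varies by at most $2h$ on it. If no valuation is central, rounding to midpoints changes the reward by at most $2h$. Some valuation is central with probability at most $m(I_J)$. Since $\Psi(\widehat F)$ is unbiased for $\Psi(F)$, this bounds the bias.

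There are at most $3D/h$ cut points. A cut point between two noncentral cells has $a_{iq}\le4h$ and $N_{iq}\ge N$. An endpoint of the central cell has $a_{iq}\le1$ and $N_{iq}\ge N/h$. The bits are independent across rounds and across traders, so Lemma 2.1 applies, with
$$\sum_{i,q}\frac{a_{iq}^2}{N_{iq}}\le\frac{n(48Dh+2h)}N\le\frac{\varepsilon^2}2,\qquad \sum_{i,q}\frac1{N_{iq}}\le\frac{3nD}{hN}=0.03.$$
The variance is at most $e^{0.03}\varepsilon^2/8\le\varepsilon^2/4$. ∎

### B.3 The good event

Let $\mathcal E$ be the event that, in every epoch, each $\widehat m(I)$ is within $\varepsilon$ of $m(I)$, and each median $\widehat G(p)$ is within $\varepsilon$ of the corresponding $\Psi(F)$.

**Lemma B.3.** *We have $\mathbb P(\mathcal E^c)\le1/T$. On $\mathcal E$, the following hold in the epoch with accuracy $\varepsilon$. At most $6n/\varepsilon$ intervals are opened at each level. Prices active at the start have gap at most $68\varepsilon$, and prices that survive have gap at most $34\varepsilon$.*

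*Proof.* With $k=n\ell/\varepsilon^2$, the estimate $\widehat m(I)$ is a sum of $2nk$ independent terms, each with range $1/k$. By Hoeffding's inequality it fails with conditional probability at most $2e^{-\ell}$.

By Chebyshev's inequality, one batch errs by more than $\varepsilon$ with conditional probability at most $1/4$. So a median fails with conditional probability at most $e^{-\ell/8}$.

Since $\varepsilon_T\ge D/T$, there are at most $D$ epochs. Each has at most $2^D$ mass estimates and $2^D$ medians. Hence
$$\mathbb P(\mathcal E^c)\le3D2^De^{-4D}\le2^{-D}\le1/T.$$

Now work on $\mathcal E$. The parent of an opened interval has mass above $\varepsilon$, and the masses at one level sum to at most $3n$. This bounds the number of opened intervals.

Every leaf has mass at most $3\varepsilon$. At levels below $D$ this follows from the test, and at level $D$ from $m(I)\le3nL2^{-D}\le3/T$. By Lemma B.2, $|\widehat G(p)-G(p)|\le6\varepsilon$ for every active $p$.

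Consequently $p^\circ$ is never eliminated, and each survivor has $G(p)\ge G(p^\circ)-24\varepsilon$. Its gap is at most $24\varepsilon+10D/T\le34\varepsilon$. The bound at the start of an epoch follows from the previous epoch, and is trivial for the first. ∎

### B.4 Proof of Theorem 2.2

Work on $\mathcal E$ and fix an epoch. An opened interval $I$ contains an active price, so every price in $I^*$ has gap at most $68\varepsilon+\operatorname{osc}(I)$. By Lemmas B.1 and B.3, these bounds sum to $O(nD)$ over the opened intervals of one level. They sum to $O(nD^2)$ over the tree.

Each opened interval accounts for $O(n\ell/\varepsilon^2+\ell N/h)=O(nD^2/\varepsilon^2)$ rounds. The epoch therefore costs $O(n^2D^4/\varepsilon^2)$.

After the last epoch the gap is at most $68\varepsilon_T$. This also holds if there is no epoch, since then $\varepsilon_T>1/2$. The event $\mathcal E^c$ contributes at most $1$. Summing the geometric series, the regret is
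$$O\big(n^2D^4\varepsilon_T^{-2}+T\varepsilon_T+1\big)=O\big((nT)^{2/3}D^{4/3}\big).\qquad∎$$

### B.5 Proof of Theorem 2.3

Keep $D$, $h$ and $N$, and take $\ell=32nD+1$ and $\varepsilon_T=(n^4LD^4/T)^{1/3}$. Start with one active vector of $\mathcal P$ from each dyadic cube of side $2^{-D}$ that meets $\mathcal P$. By (4), the best of these has gap at most $10D/T$.

Replace Step 1 as follows. Put $J=\lceil\log_2(nL/\varepsilon)\rceil\le D$. For each trader $i$, open all intervals of level at most $J$ that contain the $i$th coordinate of an active vector.

Run Step 2 separately for each trader $i$, recording only that trader's bit. To query $u\in I^*$, choose an active $p$ with $p_i\in I$. Post a vector $p'\in\mathcal P$ with $p_i'=u$ and $\|p'-p\|_\infty\le2|I|$, which exists by flexibility.

To estimate $G(p)$, give trader $i$ the partition of Section 2.2.3 around $p_i$. The variance computation in Lemma B.2 is unchanged. The central cells have total probability at most $3nL2^{-J}\le3\varepsilon$, so the bias is at most $5\varepsilon$. All medians are accurate except with probability at most $D2^{nD}e^{-4nD}\le1/T$. On that event the gap bounds of Lemma B.3 follow as before.

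For $j\le J$ we have $\varepsilon\le2nL2^{-j}$. By (4), a query for an interval of level $j$ then has gap $O(nLD2^{-j})$. Summing over at most $2^j$ intervals per level, $D+1$ levels and $n$ traders gives $O(n^2LD^2)$. Each interval accounts for $O(\ell N/h)=O(n^2D^2/\varepsilon^2)$ rounds. The regret is thus $O(n^4LD^4\varepsilon_T^{-2}+T\varepsilon_T+1)$, as claimed. ∎

## Appendix C. A lower-bound template

We use the following form of the standard change-of-measure argument.

**Lemma C.1.** *Consider instances $\nu^0,\dots,\nu^K$, and let $Q^k_p$ be the law of the feedback at price $p$ under $\nu^k$. Suppose that, for some $\varepsilon,\rho>0$ and some set $\mathcal X$ of prices:*

*(a) each price has gap at least $\varepsilon$ in at least half of $\nu^1,\dots,\nu^K$;*

*(b) $\frac1K\sum_{k=1}^K\mathrm{KL}(Q^0_p\|Q^k_p)\le\rho\,\mathbb I\{p\in\mathcal X\}$ for all $p$.*

*If $\rho T\le1/8$, every algorithm has regret at least $\varepsilon T/4$ on one of the instances. If instead all prices in $\mathcal X$ have gap at least $c$ under $\nu^0$, the same holds with $\min\{\varepsilon T/4,\ c/(8\rho)\}$.*

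*Proof.* Let $T_{\mathcal X}$ count the rounds with a price in $\mathcal X$. Let $T_k$ count those whose price has gap at least $\varepsilon$ under $\nu^k$. By (a), $\frac1K\sum_kT_k\ge T/2$. The chain rule for KL divergence, Pinsker's inequality and Jensen's inequality give
$$\frac1K\sum_k\mathbb E_kT_k\ge\frac T2-T\sqrt{\rho\,\mathbb E_0T_{\mathcal X}/2}.$$
If $\rho\,\mathbb E_0T_{\mathcal X}\le1/8$, some $\nu^k$ has regret at least $\varepsilon T/4$. This is always the case when $\rho T\le1/8$. Otherwise the regret under $\nu^0$ is at least $c/(8\rho)$. ∎

To check (b), we bound KL divergence by $\chi^2$ divergence. In particular, $\mathrm{KL}(\mathrm{Ber}(u)\|\mathrm{Ber}(v))\le(u-v)^2/(v(1-v))$. A *tent* on an interval is a function that vanishes outside it, rises linearly from zero to the midpoint, and falls linearly back to zero.

## Appendix D. Proofs for Section 2.4

### D.1 Proof of Theorem 2.4 when $\phi$ is constant on $(0,1/4)^2$

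Let the constant be $a>0$. Let $4S$ be uniform on $[0,1]$, and let $4B$ have survival function
$$H_0(u)=\min\Big\{1,\frac1{4u},\frac43(1-u)\Big\},\qquad 0\le u\le1.$$
Then $G(u/4)=a\,uH_0(u)\le a/4$, with equality on $[1/4,3/4]$. Prices above $1/4$ earn nothing.

Divide $[1/2,3/4]$ into $K=1+\lfloor T^{1/3}\rfloor$ equal intervals. Define $\nu^k$ by adding to $H_0$ a tent of height $1/(32K)$ on the $k$th interval. The tent has slope $\pm1/4$, while $H_0'\le-4/9$ there. The result is thus a survival function, with values in $[1/3,1/2]$ on that interval. The densities of $S$ and $B$ are at most $16$.

Under $\nu^k$, a price $p$ has gap at least $a/(64K)$ unless $4p$ is interior to the $k$th interval. Condition (b) holds with $\mathcal X=[0,1]$ and $\rho=1/(8K^3)$. Lemma C.1 gives regret at least $aT/(256K)\ge aT^{2/3}/512$. ∎

### D.2 Proof of Theorem 2.4 in the remaining case

On $(0,1/4)$, consider $\Phi(x)=\int_0^{1/4}\phi(x,y)\,dy$ and the analogous function of $y$. Suppose both are constant. By monotonicity, $\phi$ then agrees almost everywhere on $(0,1/4)^2$ with a function of $y$ alone, and also with a function of $x$ alone. It is therefore constant almost everywhere, and by monotonicity everywhere, on that open square. This is the case of Appendix D.1.

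The reflection $v\mapsto1-v$ exchanges the roles of seller and buyer. So we may assume
$$\gamma:=\Phi(x_2)-\Phi(x_1)>0\qquad\text{for some }0<x_1<x_2<1/4.$$
Choose $r>0$ with $4r\le\gamma$, $5r<x_1$ and $x_2+3r<1/4$. Put
$$z=\tfrac14,\qquad W=[z-2r,z+2r],\qquad a=\phi(r,r),\qquad\eta=\frac a{100},\qquad\alpha=\frac{\eta\gamma}8.$$

**One market.** Let $U_1$ be the uniform law on $z-x_1+[2r,3r]$, and $U_2$ the uniform law on $z-x_2-[2r,3r]$. Both are supported in $\mathcal X=[0,z-x_1+3r]$, which is disjoint from $W$. At a price in $W$, a seller drawn from $U_1$ gains at most $x_1$, and one drawn from $U_2$ gains at least $x_2$.

For $|\theta|\le1/4$, define seller and buyer laws on $[0,1/2]$ by
$$\mu_\theta=(1-\eta)\,\mathrm{Unif}[z-2r,z-r]+\eta\big((\tfrac12-\theta)U_1+(\tfrac12+\theta)U_2\big),$$
$$\pi=(1-\eta)\,\mathrm{Unif}[z+r,z+2r]+\eta\,\mathrm{Unif}[0,\tfrac12].$$
Let $H_\theta$ be the expected reward under $\mu_\theta\otimes\pi$. It vanishes outside $(0,1/2)$ and is at most $2\eta$ outside $W$. Also $M:=\sup_WH_0\ge H_0(z)\ge a/2$.

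The function $H_\theta$ is affine in $\theta$, and every buyer contributes a nonnegative amount to its slope. For $p\in W$, keeping only the component $\mathrm{Unif}[0,\frac12]$ gives
$$\partial_\theta H_\theta(p)\ge2\eta^2\int_0^{1/2-p}\big(\phi(x_2,y)-\phi(x_1,y)\big)dy\ge2\eta^2(\gamma-2r)\ge\eta^2\gamma.\tag{6}$$

**Two markets.** Let a superscript $+$ denote translation by $1/2$. For $\beta\in[\alpha/2,2\alpha]$, take
$$S\sim\alpha\mu_\theta+(1-\alpha)\mu_0^+,\qquad B\sim(1-\beta)\pi+\beta\pi^+.$$
The densities are bounded in terms of $r$ alone. The expected reward is
$$G_\theta(p)=\alpha(1-\beta)H_\theta(p)+\beta(1-\alpha)H_0(p-\tfrac12)+\alpha\beta C_\theta(p),$$
where $C_\theta$ is the expected reward under $\mu_\theta\otimes\pi^+$. We have $0\le C_\theta\le1$ and $0\le\partial_\theta C_\theta\le\eta$.

At $\beta=\alpha/2$, we have $\sup_WG_0\ge0.9\alpha M$ and $\sup_{W^+}G_0\le0.6\alpha M$. At $\beta=2\alpha$, we have $\sup_WG_0\le1.1\alpha M$ and $\sup_{W^+}G_0\ge1.8\alpha M$. Both suprema are continuous in $\beta$, so we can fix $\beta$ to make them equal. Their common value $v$ is at least $0.45\alpha a$.

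Outside $W\cup W^+$ we have $G_\theta\le4\alpha\eta+2\alpha^2\le0.05\alpha a$. In particular, prices in $\mathcal X$ have gap at least $0.4\alpha a$ when $\theta=0$.

**The perturbation.** Put $b=\alpha\eta^2\gamma/4$. By (6), $\partial_\theta G_\theta\ge2b$ on $W$. On $W^+$, we have $0\le\partial_\theta G_\theta\le2\alpha^2\eta=b$.

Take $\theta=T^{-1/3}/4$. Then $\sup G_\theta\ge v+2b\theta$, while $G_\theta\le v+b\theta$ outside $W$. Likewise $\sup G_{-\theta}\ge v-b\theta$, while $G_{-\theta}\le v-2b\theta$ on $W$. So (a) holds for the two instances $\pm\theta$, with $\varepsilon=b\theta$.

The seller's distribution function does not depend on $\theta$ outside $\mathcal X$. Under $\pm\theta$, the seller's density is between $1-2\theta$ and $1+2\theta$ times its unperturbed value. By the $\chi^2$ bound and data processing, (b) holds with $\rho=8\theta^2$. Lemma C.1 gives regret at least
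$$\min\Big\{\frac{b\theta T}4,\frac{0.4\alpha a}{64\theta^2}\Big\}\ge c_\phi T^{2/3}.\qquad∎$$

### D.3 Proof of Theorem 2.6

Let $K=\lceil(nT)^{1/3}\rceil\ge\max\{2,n\}$ and $w=1/(12K)$. The objective
$$g(p,x)=\big(1-\min_i|x_i|/w\big)_+$$
is log-Lipschitz, because $z\mapsto(1-e^z/w)_+$ is $1$-Lipschitz. For identically distributed traders,
$$G(p)=\frac1w\int_0^w\Big[1-\big(1-\mathbb P(|V_1-p|\le z)\big)^n\Big]dz.$$

Under $\nu^0$, let all valuations be uniform. Divide $[1/4,3/4]$ into $K$ intervals of length $6w$, with midpoints $u_k$. Each $u_k$ is optimal under $\nu^0$. Under $\nu^k$, every trader has density $2$ where $|v-u_k|\le w$, density $0$ where $w<|v-u_k|\le2w$, and density $1$ elsewhere.

Rewards and feedback change only in the interior of the $k$th interval. Since $4nw\le1/3$, the reward at $u_k$ increases by
$$\frac1w\int_0^w\big[(1-2z)^n-(1-4z)^n\big]dz\ge\frac1w\int_0^w2nz(1-4z)^{n-1}dz\ge\frac{nw}2.$$
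So (a) holds with $\varepsilon=nw/2$.

On that interval, each distribution function changes by at most $w$ and stays in $[1/4,3/4]$. So (b) holds with $\mathcal X=[0,1]$ and $\rho=6nw^2/K\le1/(24T)$. Lemma C.1 gives regret at least $nT/(96K)\ge(nT)^{2/3}/192$. ∎

## Appendix E. Proof of Theorem 2.7

### E.1 Upper bound

Run Algorithm 1 with $n=2$ and the parameters
$$h=\varepsilon2^{-\lceil\log_2L\rceil},\quad a=\min\{1,4\kappa h\},\quad N=\lceil4Da/h^2\rceil,\quad\varepsilon_T=D\min\{(\kappa/T)^{1/3},T^{-1/4}\}.$$
We check that the conclusions of Lemma B.2 still hold.

Let $\psi$ be monotone with values in $[0,1]$, let $V$ have density at most $L$, and suppose $|V'-V|\le r$. Then $|\mathbb E\psi(V')-\mathbb E\psi(V)|\le Lr$, because the superlevel sets of $\psi$ are half-lines. Applied to one trader at a time, this shows that $G$ is $2L$-Lipschitz. It also shows that rounding noncentral valuations to midpoints changes the expected reward by at most $2Lh\le2\varepsilon$. Hence the bias is at most $2\varepsilon+m(I_J)$.

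By (1), $a_{iq}\le a$ between noncentral cells; this is trivial if $\kappa=\infty$. At the endpoints of the central cell, $N_{iq}\ge N/h\ge N/a$. Thus $a_{iq}/N_{iq}\le a/N$ at every cut point.

The array $\Gamma$ is monotone in each index, so $\sum_q|\nabla_{iq}\Gamma|\le1$ for each cell of the other trader. In (3), each of the two singletons $A$ therefore contributes at most $a/(4N)$. For $A=\{1,2\}$ and fixed $q_2$, we have $|b_{A,q}|\le2a_{1q_1}$ and $\sum_{q_1}|b_{A,q}|\le2$. This set contributes at most
$$\frac a{4N}\sum_{q_2}\frac1{N_{2q_2}}\le\frac a{4N}\cdot\frac{3D}{hN}\le\frac a{4N}.$$
The variance is at most $3a/(4N)\le\varepsilon^2/4$.

The best grid price has gap at most $1/T$, and $\varepsilon_T\ge D/T$. So the proof of Lemma B.3 applies unchanged. At each level, the bounds $68\varepsilon+\operatorname{osc}(I)$ sum to $O(L)$ over the opened intervals. Each opened interval accounts for $O(D^2a/h^3)$ rounds. An epoch thus costs
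$$O_L\big(D^3\min\{\kappa,1/\varepsilon\}\,\varepsilon^{-2}\big).$$
The sum over $\varepsilon\ge\varepsilon_T$ is $O_L(T\varepsilon_T)$, and so is the cost of the remaining rounds. ∎

### E.2 Lower bound

Let $K=\lfloor\min\{\kappa,T^{1/4}\}\rfloor$. It suffices to prove a bound of order $K^{1/3}T^{2/3}$. If $K<160$, this follows from Appendix D.1 with $\phi\equiv1$. Assume that $K\ge160$, and take $\phi=\phi_\kappa$.

Let $Z$ have distribution function $(4z)^\kappa$ on $[0,1/4]$, with $Z=1/4$ if $\kappa=\infty$. If $F$ is the seller's distribution function and $H$ is the buyer's survival function, then
$$G(p)=\mathbb E[F(p-Z)H(p+Z)].$$
For $\nu^0$, take $F_0(s)=e^{s-1}\min\{1,8s_+\}$ for $s\le1$, and $H(b)=F_0(1-b)$. Both densities are at most $4$. We have $G_0(p)\le\mathbb Ee^{-1-2Z}$, with equality on $[3/8,5/8]$.

Put $\mathcal X=[1/8,1/4]$. With probability at least $1/4$ we have $Z\ge3/16$, and then $8(p-Z)_+\le1/2$ for $p\in\mathcal X$. So prices in $\mathcal X$ have gap at least $e^{-3/2}/8\ge1/40$ under $\nu^0$.

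Divide $\mathcal X$ into $K$ intervals of length $w=1/(8K)$, with midpoints $u_k$. Define $\nu^k$ by adding to $F_0$ a tent of height $t=(K/T)^{1/3}/48$ on the $k$th interval. Since $K^4\le T$, the tent has absolute slope at most $1/3$. On $\mathcal X$ we have $F_0'=F_0\in[0.4,0.5]$. So $\nu^k\in\mathcal D_4$, and (b) holds with $\rho=5t^2/K$.

Consider the price $p=u_k+1/4$, which is optimal under $\nu^0$. With probability at least $1-e^{-\kappa w}\ge1-e^{-1/8}$, we have $p-Z\in[u_k,u_k+w/4]$, where the tent is at least $t/2$. Also $H(p+Z)\ge e^{-3/4}$. Therefore
$$G_k^\star-G_0^\star\ge(1-e^{-1/8})e^{-3/4}\,t/2\ge t/40.$$

At any price, the $K$ nonnegative numbers $G_k-G_0$ sum to at most $t$. At most $80\le K/2$ of them exceed $t/80$. So (a) holds with $\varepsilon=t/80$, and Lemma C.1 gives regret at least
$$\min\Big\{\frac{tT}{320},\frac K{1600t^2}\Big\}\ge cK^{1/3}T^{2/3}.\qquad∎$$

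## Appendix F. Proof of Theorem 3.1

We use the formula $G(p)=\mathbb E\,\bar\phi(p-S,B-p)$ for all real $p$. It gives zero outside $[0,1]$.

### F.1 The linear lower bound

By assumption and Definition 1.2, $\phi$ is positive away from the origin. For finitely supported laws, $G$ is upper semicontinuous with compact support. Hence it has a largest maximizer, and its gap is bounded away from zero on any closed set containing no maximizer. We construct an instance with an isolated optimum in three steps.

**A base instance.** Put $\alpha=\phi(\frac1{20},\frac1{20})/8$. Let the seller and buyer have laws
$$\mu_0=\alpha\delta_0+(1-\alpha)\delta_{1/5},\qquad\pi=(1-\alpha)\delta_{3/10}+\alpha\delta_{1/2}.$$
The expected reward $G_0$ exceeds $\alpha$ at $1/4$ and is at most $\alpha$ outside $[1/5,3/10]$. So its largest maximizer $\theta_0$ lies in that interval.

Put $m=\frac\alpha2\min\{\phi(0,\frac1{10}),\phi(\frac1{10},0)\}$. Choose $r\in(0,1/20]$ so that $\phi$ varies by at most $m/2$ between points at distance at most $2r$.

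**Localizing the maximizers.** Replace $\mu_0$ by $\mu_1=(1-\eta_1)\mu_0+\eta_1\delta_{\theta_0}$. The new expected reward is
$$G_1(p)=(1-\eta_1)G_0(p)+\eta_1\mathbb E_\pi\bar\phi(p-\theta_0,B-p).$$
The last term is zero for $p<\theta_0$ and positive at $\theta_0$. Also, $G_0$ has a positive gap on $[\theta_0+r,\infty)$. For small enough $\eta_1\in(0,1/2]$, all maximizers of $G_1$ therefore lie in $[\theta_0,\theta_0+r]$.

Fix one of them, $\theta\in[1/5,7/20]$. There is $b>0$ such that $G_1(p)\le G_1(\theta)-b$ whenever $|p-\theta|\ge2r$.

**Adding the needle.** Take $S\sim(1-\eta)\mu_1+\eta\delta_\theta$ and $B\sim(1-\eta)\pi+\eta\delta_\theta$. Then
$$G(p)=(1-\eta)^2G_1(p)+\eta(1-\eta)\big(A(p)+C(p)\big)+\eta^2\phi(0,0)\,\mathbb I\{p=\theta\},$$
where $A(p)=\mathbb E_\pi\bar\phi(p-\theta,B-p)$ and $C(p)=\mathbb E_{\mu_1}\bar\phi(p-S,\theta-p)$. The atoms at $1/2$ and $0$ give $A(\theta)\ge m$ and $C(\theta)\ge m$.

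For $\theta<p<\theta+2r$, we have $C(p)=0$ and
$$A(p)\le\mathbb E_\pi\bar\phi(p-\theta,B-\theta)\le A(\theta)+m/2.$$
So $G(\theta)-G(p)\ge\eta(1-\eta)m/2$. The case $\theta-2r<p<\theta$ is symmetric. For $|p-\theta|\ge2r$, we have $G(\theta)-G(p)\ge(1-\eta)^2b-2\eta$. For a small enough $\eta>0$, every price other than $\theta$ thus has gap at least some $c_\phi>0$.

Finally, translate both laws by a uniform random $u\in[0,1/2]$. Given its random seed, an algorithm can post only finitely many different prices over all feedback sequences of length $T$. Almost surely none of them equals $\theta+u$. The regret averaged over $u$ is at least $c_\phi T$, which proves part 1. ∎

### F.2 The upper bounds

By reflection we may assume that $\phi(0,1)=0$, and in part 3 that $\phi(x,1)=O(x^b)$. Then $\phi(0,y)=0$ for all $y$, so uniform continuity gives
$$\omega(\delta):=\sup_{x,y\in\mathbb R}\big(\bar\phi(x+\delta,y)-\bar\phi(x,y)\big)\to0\qquad\text{as }\delta\downarrow0.$$

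Fix $\delta\in(0,1]$, and let $U,U'$ be independent uniform variables on $[0,1]$. Consider the virtual traders
$$S'=\frac{S+\delta U}{1+\delta},\qquad B'=\frac{B+\delta U'}{1+\delta}.$$
They are independent and have densities at most $2/\delta$. For a virtual price $p'$, put $p=(1+\delta)p'$ and assign the reward
$$\bar\phi\big((1+\delta)(p'-S'),(1+\delta)(B'-p')\big)=\bar\phi(p-\delta U-S,\ B+\delta U'-p).$$
Divided by $\kappa$, this reward is log-Lipschitz. Let $G'(p')$ be its expectation. For $p\in[0,1]$,
$$G'(p')\ge\mathbb E\,\bar\phi(p-\delta-S,B-p)\ge G(p)-\omega(\delta).$$
Hence $\sup G'\ge G^\star-\omega(\delta)$.

Run Algorithm 1 on the virtual problem, simulating each of its rounds by two real rounds with fresh $U,U'$. First post $p-\delta U$ and keep the seller's bit. Then post $p-\delta U'$ and keep the buyer's bit. If one of these prices falls outside $[0,1]$, the bit is already known, and any price may be posted instead. The simulated feedback has the correct law.

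Each of the two real rounds has expected reward at least
$$\mathbb E\,G(p-\delta U')=\mathbb E\,\bar\phi(p-\delta U'-S,\ B+\delta U'-p)\ge G'(p')-\omega(\delta).$$
Its expected gap therefore exceeds the virtual gap by at most $2\omega(\delta)$. Theorem 2.2 gives
$$R_\infty(\phi,T)=O\big(\kappa T^{2/3}\log^{4/3}(T/\delta)+T\omega(\delta)\big).$$
Taking $\delta=1/T$ proves part 2.

For part 3, bound the increment of $\bar\phi$ by $\bar\phi(2\sqrt\delta,1)=O(\delta^{b/2})$ when $x\le\sqrt\delta$. When $x>\sqrt\delta$, it is at most $\kappa\sqrt\delta$ by (1). Thus $\delta=T^{-2/\min\{b,1\}}$ gives $\omega(\delta)=O_\phi(1/T)$, which proves part 3. ∎
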